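\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}
\newcommand{\Kac}{\mathbf{K}_{\rm ac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title[Singularity categories and the Hasse principle]{Singularity categories, strong shift equivalence, and the Hasse principle}
\author{Claude}
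\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any number field $k$, we construct infinitely many finite-dimensional algebras, no two of them singularly equivalent, which are singularly equivalent to $k[x,y]/(x,y)^2$ over every completion of $k$. The ordered Grothendieck groups of the singularity categories do not distinguish them over any field. The same holds for the radical square zero algebra of every quiver of exponential growth. The proof uses a classification of algebras with radical square zero over a perfect field up to singular equivalence, and a new invariant, which is nontrivial because of a Brauer relation.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $A$ a finite-dimensional $k$-algebra. The \emph{singularity category} $\Dsg(A)$ is the quotient of $\mathbf{D}^b(A\mbox{-mod})$ by the perfect complexes, and algebras with triangle equivalent singularity categories are called \emph{singularly equivalent}. For a finite quiver $Q$, we write $A_Q$ for the path algebra $kQ$ modulo all paths of length two.

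For $Q$ without sinks, the work of Chen \cite{Ch}, Smith \cite{Sm} and Chen--Yang \cite{CY} describes $\Dsg(A_Q)$ through the Leavitt path algebra $L(Q)$. Chen and Yang deduce that singular equivalence of the algebras $A_Q$ is graded Morita equivalence of the algebras $L(Q)$. They end with Hazrat's conjecture \cite{Haz} that the ordered graded Grothendieck group is a complete invariant. Bilich and Dor-On \cite{BD} have recently shown that graded Morita equivalence is strong shift equivalence of adjacency matrices. Hence the examples of Kim and Roush \cite{KR} refute the conjecture.

By that theorem, singular equivalence among the algebras $A_Q$ does not depend on the field. We show that the picture is quite different for algebras whose simple modules are not all absolutely simple. Singular equivalence then depends on the arithmetic of $k$, and the local--global principle fails by an infinite amount.

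Over a perfect field, every algebra with radical square zero is a trivial extension $S\ltimes J$ of a semisimple algebra $S$ by a bimodule $J$. Call two such pairs $(S,J)$ and $(S',J')$ \emph{elementary equivalent} if there are bimodules ${}_SR_{S'}$ and ${}_{S'}T_S$ with
\[
J\simeq R\otimes_{S'}T,\qquad J'\simeq T\otimes_SR.
\]
\emph{Strong shift equivalence} is the equivalence relation generated in this way. We denote by $\cV(A)$ the monoid of isomorphism classes of objects of $\Dsg(A)$, together with the automorphism induced by the translation functor. For $A=A_Q$ and $Q$ without sinks, it is the positive cone of $K_0^{\rm gr}(L(Q))$; see \cite[Theorem 6.1]{CY}. Finally, $\Kac(A\mbox{-Inj})$ is the homotopy category of acyclic complexes of injective $A$-modules.

We say that $Q$ has \emph{exponential growth} if some vertex is the base of two distinct first-return cycles. The smallest example has one vertex and two loops, and then $A_Q=k[x,y]/(x,y)^2$.

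\vskip 5pt

\noindent{\bf Main Theorem.}
{\it
\begin{enumerate}
\item Let $k$ be perfect, and let $A=S\ltimes J$ and $A'=S'\ltimes J'$ with $S,S'$ semisimple. The following are equivalent: $A$ and $A'$ are singularly equivalent; $\Kac(A\mbox{-{\rm Inj}})$ and $\Kac(A'\mbox{-{\rm Inj}})$ are triangle equivalent; $(S,J)$ and $(S',J')$ are strong shift equivalent.
\item Let $k$ be a number field and $Q$ a finite quiver of exponential growth. There is an infinite family of $k$-algebras $A_n$ with radical square zero such that:
\begin{enumerate}
\item $A_n\otimes k_v$ and $A_Q\otimes k_v$ are singularly equivalent for every place $v$ of $k$;
\item $\cV(A_n\otimes k')\simeq\cV(A_Q\otimes k')$ for every field extension $k'/k$, compatibly with extension of scalars;
\item the algebras $A_n$ and $A_Q$ are pairwise not singularly equivalent over $k$.
\end{enumerate}
\end{enumerate}}

\vskip 5pt

We make three comments. (1) The second part is the principal result. It has no analogue for isomorphism: by the finiteness theorem of Borel and Serre \cite{BoS}, only finitely many algebras are isomorphic to a given one over all completions. It also shows that Hazrat's invariant can leave infinitely many possibilities, even in the case of the Leavitt algebra $L(1,2)$ and even when it is known over every field.

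(2) The first part extends the theorem of \cite{BD} and part of \cite[Proposition 6.4]{CY} to non-split algebras. Its key step, Proposition \ref{prop:chain}, is the intersection argument of Bilich and Dor-On in categorical form. We add a semisimplification which retains the bimodules and not only their multiplicity matrices.

(3) The closest precedent for the second part is due to Boyle and Schmieding \cite{BS1}. They use nilpotent matrices over $\Z G$ to produce infinitely many shift equivalent, non-conjugate free $G$-actions on shifts of finite type. We borrow their idea of placing a nilpotent matrix on a long cycle. Their invariant is not available here, because a strong shift equivalence of bimodules may pass through arbitrary Galois sets. We construct an invariant which survives such passages, and a nilpotent matrix which it detects but which becomes trivial over every cyclic subgroup.

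All our equivalences respect the translation functor, so they correspond to graded equivalences of Leavitt algebras. We do not settle the ungraded classification problem, such as whether $L(1,2)$ is isomorphic to its Cuntz splice.

Section 2 shows that strong shift equivalence gives the required triangle equivalences, and Section 3 proves the converse. Section 4 introduces the invariant and the nilpotent matrix. In Section 5 we insert this matrix into an arbitrary quiver of exponential growth. Section 6 assembles these results into Theorems \ref{thm:A} and \ref{thm:B}, from which Main Theorem follows.

Algebras and bimodules are finite-dimensional over the base field, which acts centrally; the zero algebra is allowed. Functors are linear over the base field, a condition that is automatic over $\Q$. Modules are left modules.

\section{Singularity categories of algebras with radical square zero}

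In this section $k$ is any field. We describe $\Dsg(S\ltimes J)$ in the form needed later, and we turn elementary equivalences into triangle equivalences.

\subsection{Presentations}
A \emph{system} $(\cA,F)$ is a category $\cA$ equivalent to $\Lambda\mbox{-proj}$ for some algebra $\Lambda$, together with an endofunctor $F$. It is \emph{semisimple} if $\Lambda$ is. Systems $(\cA,F)$ and $(\cA',F')$ are \emph{elementary equivalent} if there are functors $R\colon\cA\to\cA'$ and $T\colon\cA'\to\cA$ with $TR\simeq F$ and $RT\simeq F'$. An equivalence of categories intertwining $F$ and $F'$ is a special case.

Let $\cT$ be a $k$-linear category with an automorphism $\Omega$. Consider a functor $\iota\colon\cA\to\cT$ and a natural isomorphism $\sigma\colon\iota F\to\Omega\iota$. For $f\colon\iota X\to\iota Y$, put
\[
f^{(1)}=\sigma_Y^{-1}\circ\Omega f\circ\sigma_X\colon\iota FX\longrightarrow\iota FY,
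\]
and define $f^{(n)}$ by iteration. Thus $(\iota g)^{(n)}=\iota F^ng$. We call $(\cA,F,\iota,\sigma)$ a \emph{presentation} of $(\cT,\Omega)$ if the following hold.
\begin{enumerate}
\item[(P1)] For each $Z\in\cT$, some $\Omega^nZ$ with $n\geq0$ is isomorphic to an object $\iota X$.
\item[(P2)] For each $f\colon\iota X\to\iota Y$, we have $f^{(n)}\in\iota\cA(F^nX,F^nY)$ for large $n$.
\item[(P3)] If $\iota g=0$, then $F^ng=0$ for large $n$.
\end{enumerate}

The next lemma is essentially in \cite{Ch}.

\begin{lem}\label{lem:pres}
Let $A=S\ltimes J$ with $S$ semisimple. The system $(S\mbox{-{\rm mod}},J\otimes_S-)$ gives a presentation of $(\Dsg(A),[-1])$. In particular, $\cV(A)$ is the direct limit of the monoid of isomorphism classes of $S$-modules under $J\otimes_S-$.
\end{lem}

\begin{proof}
Put $F=J\otimes_S-$, and let $\iota$ regard an $S$-module as a semisimple $A$-module. The natural exact sequence
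\[
0\longrightarrow FX\longrightarrow A\otimes_SX\longrightarrow X\longrightarrow0
\]
is a projective cover of $X$. It yields $\sigma$ and identifies $F$ with the syzygy functor on semisimple modules. By \cite{KV,Bel}, every object of $\Dsg(A)$ is a shift of a module, and morphisms between modules are the direct limit of the stable morphisms between their syzygies. All minimal syzygies are semisimple, so (P1) and (P2) follow.

For (P3), it suffices to show that $Fg=0$ if a map $g\colon X\to Y$ of semisimple modules factors through a projective module. Write $X=X_1\oplus X_2$, where $X_1$ is projective over $A$ and $X_2$ has no projective summand. Any map from $X_2$ to a projective module lands in the radical, so $g$ vanishes on $X_2$. Moreover, $FX_1=0$. The last assertion follows from (P1)--(P3).
\end{proof}

\subsection{Elementary equivalences}
The bimodules in the following proof define a singular equivalence of Morita type with level one in the sense of \cite{Wang}.

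\begin{prop}\label{prop:suff}
Let $(S,J)$ and $(S',J')$ be strong shift equivalent, and put $A=S\ltimes J$ and $A'=S'\ltimes J'$. Then there are triangle equivalences
\[
\Dsg(A)\simeq\Dsg(A'),\qquad \Kac(A\mbox{-{\rm Inj}})\simeq\Kac(A'\mbox{-{\rm Inj}}).
\]
\end{prop}

\begin{proof}
We may assume that $J=R\otimes T$ and $J'=T\otimes R$, with tensor products over $S$ or $S'$ as appropriate. Define an $A'$-$A$-bimodule and an $A$-$A'$-bimodule by
\[
M=T\oplus(T\otimes R\otimes T),\qquad N=R\oplus(R\otimes T\otimes R).
\]
The radicals annihilate the second summands. For $a\in J$, $a'\in J'$, $r\in R$ and $t\in T$, they act by
\[
a'.t=-a'\otimes t,\qquad t.a=t\otimes a,\qquad a.r=a\otimes r,\qquad r.a'=r\otimes a'.
\]
On each side, $M$ and $N$ are induced from a semisimple algebra, and hence projective.

We have $N\otimes_{A'}M\simeq R\otimes M=J\oplus(J\otimes J)$, where $a.x=-a\otimes x$ and $x.a=x\otimes a$ for $a,x\in J$. The assignment $x\mapsto x\otimes1-1\otimes x$ identifies this bimodule with the kernel $\Omega_A$ in
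\begin{equation}\label{eq:omega}
0\longrightarrow\Omega_A\longrightarrow A\otimes_SA\longrightarrow A\longrightarrow0.
\end{equation}
In the same way, $M\otimes_AN\simeq\Omega_{A'}$.

The functors $M\otimes_A-$ and $N\otimes_{A'}-$ are exact and preserve projectives, so they induce triangle functors between the singularity categories. By \eqref{eq:omega}, both composites are isomorphic to $[-1]$. Hence both functors are equivalences.

The functors $\Hom_{A'}(M,-)$ and $\Hom_A(N,-)$ are exact and preserve injectives. For an acyclic complex $I$ of injective $A$-modules, \eqref{eq:omega} gives a degreewise split exact sequence
\[
0\longrightarrow I\longrightarrow\Hom_S(A,I)\longrightarrow\Hom_A(\Omega_A,I)\longrightarrow0.
\]
Its middle term is contractible, since $I$ is contractible over $S$. So $\Hom_A(\Omega_A,-)\simeq[1]$ on $\Kac(A\mbox{-Inj})$, and likewise for $A'$. This gives the second equivalence.
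\end{proof}

\section{Comparison of presentations}

In this section we connect any two semisimple presentations of one category by elementary equivalences. The intermediate systems need not be semisimple; over a perfect field we then make them so.

\begin{prop}\label{prop:chain}
If semisimple systems $(\cA,F)$ and $(\cA',F')$ give presentations of the same $(\cT,\Omega)$, then they are connected by a chain of elementary equivalences of systems.
\end{prop}

\begin{proof}
Denote the remaining data by $\iota,\sigma$ and $\iota',\sigma'$.

\emph{Step 1: we may assume that $\iota$ and $\iota'$ are faithful.} Suppose that $FX=0$ for a simple object $X$. Then $\iota X=0$. Let $\bar\cA$ be the additive hull of the other simple objects, with inclusion $i$ and projection $\pi$. We have $F\simeq Fi\pi$ and $\iota\simeq\iota i\pi$. Hence $(\bar\cA,\pi Fi)$ is elementary equivalent to $(\cA,F)$, and with $\iota i$ it is again a presentation. After finitely many such steps, $F$ kills no simple object. It is then faithful, and so is $\iota$ by (P3). We treat $\iota'$ in the same way.

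\emph{Step 2: a comparison functor.} We are free to replace $(\iota',\sigma')$ by $(\Omega^{-a}\iota',\Omega^{-a}\sigma')$. Let $E$ be an additive generator of $\cA$. The algebra $\End_\cA(E)$ is finite-dimensional. By (P1) and (P2), after such a replacement there is an isomorphism $\iota E\simeq\iota'Y$ which carries $\iota\End_\cA(E)$ into $\iota'\End_{\cA'}(Y)$. The resulting algebra homomorphism defines a functor $R\colon\cA\to\cA'$ with $RE=Y$, and a natural isomorphism $\theta\colon\iota\to\iota'R$. Put
\[
\xi=(\sigma'R)^{-1}\circ\Omega\theta\circ\sigma\circ(\theta F)^{-1}\colon\iota'RF\longrightarrow\iota'F'R.
\]
If we replace $(\iota',\sigma',R,\theta)$ by
\[
(\Omega^{-1}\iota',\ \Omega^{-1}\sigma',\ F'R,\ \Omega^{-1}(\sigma'R)^{-1}\circ\theta),
\]
then $\xi$ becomes $\Omega^{-1}(\xi^{(1)})$. By (P2) we may therefore assume that $\xi_E$ and its inverse come from $\cA'$. Since $E$ is an additive generator and $\iota'$ is faithful, $\xi=\iota'\omega$ for a natural isomorphism $\omega\colon RF\to F'R$.

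\emph{Step 3: intersections.} Consider the category with the objects of $\cA$ and with morphism spaces $\cT(\iota X,\iota Y)$. It has an endofunctor $\Phi$ given by $X\mapsto FX$ and $f\mapsto f^{(1)}$. Define subcategories with the same objects by
\begin{align*}
\cP_r(X,Y)&=\{f\mid f^{(r)}\in\iota\cA(F^rX,F^rY)\},\\
\cC(X,Y)&=\{f\mid\theta_Yf\theta_X^{-1}\in\iota'\cA'(RX,RY)\}.
\end{align*}
Then $\cA\simeq\cP_0\subseteq\cC$, $\cP_r\subseteq\cP_{r+1}$ and $\Phi\cP_{r+1}\subseteq\cP_r$. If $\theta_Yf\theta_X^{-1}=\iota'g$, then
\begin{equation}\label{eq:stable}
\theta_{FY}f^{(1)}\theta_{FX}^{-1}=\iota'(\omega_Y^{-1}\circ F'g\circ\omega_X).
\end{equation}
Thus $\Phi\cC\subseteq\cC$. The space $\cC(E,E)$ is finite-dimensional, so it lies in some $\cP_N(E,E)$ by (P2). Every object is a summand in $\cP_0$ of a power of $E$, and hence $\cC\subseteq\cP_N$.

Let $\cK_r$ be the idempotent completion of $\cC\cap\cP_r$. It has finite-dimensional morphism spaces and the additive generator $E$, so $(\cK_r,\Phi)$ is a system. The inclusion $\cK_r\to\cK_{r+1}$ and the functor $\Phi\colon\cK_{r+1}\to\cK_r$ form an elementary equivalence. The system $\cK_0$ is $(\cA,F)$. By \eqref{eq:stable}, the system $\cK_N$ is $(\add RE,F')$.

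\emph{Step 4: the remaining objects.} Let $E'$ be an additive generator of $\cA'$. By (P1) for $\iota$, there are $a\geq0$ and $X\in\cA$ with $\iota'F'^aE'\simeq\iota X\simeq\iota'RX$. By (P2) and faithfulness, $F'^{a+b}E'\simeq F'^bRX\simeq RF^bX$ for large $b$. So the descending chain
\[
\cA'_i=\add(RE\oplus F'^iE')
\]
starts at $\cA'$ and reaches $\add RE$. The inclusion $\cA'_{i+1}\to\cA'_i$ and the functor $F'\colon\cA'_i\to\cA'_{i+1}$ form an elementary equivalence for each $i$. This completes the chain.
\end{proof}

\begin{lem}\label{lem:ss}
Let $k$ be perfect and $S,S'$ semisimple. If the systems $(S\mbox{-{\rm mod}},J\otimes_S-)$ and $(S'\mbox{-{\rm mod}},J'\otimes_{S'}-)$ are connected by elementary equivalences, then $(S,J)$ and $(S',J')$ are strong shift equivalent.
\end{lem}

\begin{proof}
Write each category in the chain as $\Lambda\mbox{-proj}$, and choose a subalgebra $\Lambda_0$ with $\Lambda=\Lambda_0\oplus\rad\Lambda$. A functor $\Lambda\mbox{-proj}\to\Lambda'\mbox{-proj}$ is given by a $\Lambda'$-$\Lambda$-bimodule $M$ which is projective on the left. Let $M^{\rm ss}$ be $M/(\rad\Lambda')M$, regarded as a $\Lambda'_0$-$\Lambda_0$-bimodule. This operation does not change $J$ or $J'$. So it suffices to prove
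\[
(N\otimes_{\Lambda'}M)^{\rm ss}\simeq N^{\rm ss}\otimes_{\Lambda_0'}M^{\rm ss}
\]
for a second such bimodule ${}_{\Lambda''}N_{\Lambda'}$.

Put $\bar N=N/(\rad\Lambda'')N$. The left side is $\bar N\otimes_{\Lambda'}M$. Filter $\bar N$ by the sub-bimodules $\bar N(\rad\Lambda')^i$, with subquotients $\bar N_i$. Since $M$ is projective over $\Lambda'$, the induced filtration of $\bar N\otimes_{\Lambda'}M$ has subquotients $\bar N_i\otimes_{\Lambda'_0}M^{\rm ss}$. Over a perfect field, bimodules over semisimple algebras are semisimple. So both filtrations split over the chosen subalgebras, and the isomorphism follows.
\end{proof}

\section{An invariant of Galois-invariant matrices}

In this section we construct a polynomial invariant of singular equivalence, and a nilpotent matrix on which it is nontrivial.

\subsection{Invariant matrices}
Let $\Gamma$ be a finite group, and let $V,V'$ be finite $\Gamma$-sets, possibly empty. An integer matrix $M$ indexed by $V\times V'$ is \emph{$\Gamma$-invariant} if $M(\gamma v,\gamma v')=M(v,v')$ for all $\gamma\in\Gamma$. An \emph{elementary equivalence} replaces $RT$ by $TR$, where $R$ and $T$ are invariant. We write $M\sim_\Gamma M'$ if two square matrices are connected by elementary equivalences whose factors are $\Gamma$-invariant and \emph{nonnegative}.

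Suppose that $\Gamma=\Gal(K/k)$. Then $S_V=(K^V)^\Gamma$ is a product of separable field extensions of $k$, and $S_V\otimes K=K^V$. The algebra $S_V\otimes S_{V'}$ is a product of fields indexed by the orbits of $\Gamma$ on $V\times V'$. Hence a nonnegative invariant matrix $M$ determines an $S_V$-$S_{V'}$-bimodule $J_M$, unique up to isomorphism, with
\[
\dim_Ke_v(J_M\otimes K)e_{v'}=M(v,v').
\]
The tensor product of $J_M$ and $J_{M'}$ is $J_{MM'}$. For a square matrix $M$ we put
\[
A(M)=S_V\ltimes J_M.
\]
If $M\sim_\Gamma M'$, then $A(M)$ and $A(M')$ are singularly equivalent by Proposition \ref{prop:suff}. We have $A_Q=A(M_Q)$ for an adjacency matrix $M_Q$ of $Q$, with trivial action on the vertices.

\subsection{The invariant}
Fix an odd prime $p$ and the group $G=\langle g,h\rangle\simeq(\Z/p)^2$. Define a ring homomorphism
\[
\chi\colon\Z G\longrightarrow\mathbb{F}_p[\varepsilon]/(\varepsilon^2),\qquad\chi(g)=1+\varepsilon,\quad\chi(h)=1.
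\]
Since $p$ is odd, $\sum_{i=0}^{p-1}(1+c\varepsilon)^i=0$ for every $c\in\mathbb{F}_p$. Therefore
\begin{equation}\label{eq:norm}
\sum_{\gamma\in H}\chi(\gamma)=0\quad\text{for every subgroup }H\neq1\text{ of }G.
\end{equation}

Let $\pi\colon\Gamma\to G$ be a surjection of finite groups. Choose a Sylow $p$-subgroup $P$ of $\Gamma$ and put $N=P\cap\ker\pi$, so that $P/N=G$. For a $\Gamma$-set $V$, the points whose stabilizer in $P$ is exactly $N$ form a free $G$-set. Choose a set $V^\flat$ of representatives of its orbits. For an invariant matrix $M$ on $V\times V'$, define a matrix on $V^\flat\times V'^\flat$ by
\[
M^\chi(v,v')=\sum_{\gamma\in G}M(v,\gamma v')\chi(\gamma).
\]
This is a variant of the Brauer construction for permutation modules.

\begin{lem}\label{lem:mult}
We have $(MM')^\chi=M^\chi M'^\chi$ for composable invariant matrices $M$ and $M'$.
\end{lem}

\begin{proof}
Let $M$ and $M'$ be indexed by $V\times W$ and $W\times V'$. Fix $v\in V^\flat$ and $v'\in V'^\flat$. Then
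\[
(MM')^\chi(v,v')=\sum_{w\in W}M(v,w)c(w),\qquad c(w)=\sum_{\gamma\in G}M'(w,\gamma v')\chi(\gamma).
\]
Invariance gives $c(uw)=\chi(\pi(u))c(w)$ for $u\in P$. We sort the terms by the stabilizer $U$ of $w$ in $P$.

If $U\not\subseteq N$, then $M'(w,\gamma v')$ depends only on the coset of $\gamma$ modulo $\pi(U)\neq1$. So $c(w)=0$ by \eqref{eq:norm}. If $U\subsetneq N$, then $M(v,w)c(w)$ is constant on the $N$-orbit of $w$, whose size is divisible by $p$. So this orbit contributes zero. The remaining points are the $\gamma w$ with $\gamma\in G$ and $w\in W^\flat$. They contribute
\[
\sum_{w\in W^\flat}\sum_{\gamma\in G}M(v,\gamma w)\chi(\gamma)c(w)=\sum_{w\in W^\flat}M^\chi(v,w)M'^\chi(w,v').\qedhere
\]
\end{proof}

For a square invariant matrix, put
\[
Z(M)=\det(1-tM^\chi)\in(\mathbb{F}_p[\varepsilon]/(\varepsilon^2))[t].
\]
A change of representatives conjugates $M^\chi$ by a diagonal matrix and does not affect $Z(M)$. If $\Gamma$ acts through $G$, then $V^\flat$ represents the free $G$-orbits. In that case $Z(M)$ is the same whether it is computed for $\Gamma$ or for $G$.

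\begin{prop}\label{prop:inv}
Let $k$ be perfect and $\Gal(K/k)=G$. Let $M$ and $M'$ be nonnegative $G$-invariant square matrices. If $A(M)$ and $A(M')$ are singularly equivalent, then $Z(M)=Z(M')$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:pres}, Proposition \ref{prop:chain} and Lemma \ref{lem:ss}, there is a strong shift equivalence from $J_M$ to $J_{M'}$. Choose a finite Galois extension $K'/k$ which contains $K$ and splits all the semisimple algebras occurring in it. Put $\Gamma=\Gal(K'/k)$.

For each of these algebras $S$, the group $\Gamma$ permutes the isomorphism classes of simple $S\otimes K'$-modules. Tensoring with a bimodule defined over $k$ induces a $\Gamma$-equivariant map on Grothendieck groups over $K'$, and thus gives a $\Gamma$-invariant matrix. Tensor products give matrix products. So $M$ and $M'$ are connected by elementary equivalences of $\Gamma$-invariant matrices. By Lemma \ref{lem:mult}, each step satisfies
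\[
Z(RT)=\det(1-tR^\chi T^\chi)=\det(1-tT^\chi R^\chi)=Z(TR).\qedhere
\]
\end{proof}

\subsection{A nilpotent matrix}
We use the Brauer relation of $G$, which compares two $G$-sets with the same rational permutation representation. Only one of them has a free orbit.

\begin{lem}\label{lem:nil}
There is a nilpotent $G$-invariant integer matrix $\nu$ with $Z(\nu)=1-\varepsilon t$.
\end{lem}

\begin{proof}
Let $X$ be the disjoint union of $G$ and $p$ fixed points. Let $Y$ be the disjoint union of the sets $G/H$, where $H$ runs over the $p+1$ subgroups of order $p$. Put $\Lambda=\Z[1/p]G$, and let $e_H$ and $e_G$ be the averaging idempotents. Then
\[
\Lambda=e_G\Lambda\oplus\bigoplus_H(e_H-e_G)\Lambda,\qquad e_H\Lambda=e_G\Lambda\oplus(e_H-e_G)\Lambda.
\]
So the permutation modules of $X$ and $Y$ are isomorphic over $\Z[1/p]$. Clearing denominators, we obtain invariant integer matrices $R$ on $X\times Y$ and $T_0$ on $Y\times X$ with $RT_0=q$ and $T_0R=q$, where $q$ is a power of $p$.

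On any $G$-set, let $\gamma\in G$ act by the matrix with entries $1$ at the positions $(v,\gamma v)$. As $G$ is abelian, $\Z G$ then acts by invariant matrices, and these commute with all invariant matrices. Put $x=g-1$. Since $x^p\in p\Z G$, we have $x^m=qy$ for some $m\geq1$ and $y\in\Z G$. With $T=yT_0$, we get $RT=x^m$ and $TR=x^m$.

Put $s=\sum_{i=0}^{m-1}t^ix^i$, so that $(1-tx)s=1-t^mx^m$. The invariant matrices
\[
U(t)=\begin{pmatrix}1-tx&-t^mR\\T&s\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}s&t^mR\\-T&1-tx\end{pmatrix}
\]
on $X\sqcup Y$ are mutually inverse over $\Z[t]$. Write
\[
B(t)=U(0)^{-1}U(t)=1-\sum_{i=1}^mt^iB_i.
\]
Its determinant is a unit of $\Z[t]$ with constant term $1$, so it equals $1$. The only free orbit of $X\sqcup Y$ lies in $X$. Hence $U(t)^\chi$ is the $1\times1$ matrix $1-t\chi(x)=1-\varepsilon t$, and $B(t)^\chi=1-\varepsilon t$ by Lemma \ref{lem:mult}.

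Let $\nu$ be the block companion matrix on $m$ copies of $X\sqcup Y$. It has first block column $B_1,\dots,B_m$, identity blocks just above the diagonal, and zeros elsewhere. Then $\det(1-t\nu)=\det B(t)=1$, so $\nu$ is nilpotent. Moreover, $Z(\nu)=\det B(t)^\chi=1-\varepsilon t$.
\end{proof}

Over a cyclic subgroup no such example exists.

\begin{lem}\label{lem:cyclic}
Let $H$ have order $p$. Every nilpotent $H$-invariant integer matrix is connected to the empty matrix by elementary equivalences of $H$-invariant integer matrices.
\end{lem}

\begin{proof}
We use two known results. A noetherian ring of finite global dimension has $NK_1=0$ \cite{BHS}. Over a ring with $NK_1=0$, shift equivalent matrices are strong shift equivalent \cite{BS2}. In particular, a nilpotent matrix over such a ring is connected to a zero matrix by moves $RT\mapsto TR$.

Put $E=\Z H\oplus\Z$ and $\mathcal{H}=\End_{\Z H}(E)$. Matrices over $\mathcal{H}$ are the invariant matrices between disjoint unions of copies of $H\sqcup\{{\rm pt}\}$. Every finite $H$-set embeds in such a union, and a square matrix is elementary equivalent to its extension by zeros. So it is enough to show that the $\Z$-order $\mathcal{H}$ has finite global dimension. This is known, and we recall the argument.

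We bound the global dimension after completing at each prime. At $\ell\neq p$, the completion is Morita equivalent to $\Z_\ell H$, a product of discrete valuation rings. At $p$, every finitely generated module has a second syzygy $\Hom_{\Z H}(E,L)$, where $L$ is a $\Z_pH$-lattice. Such a lattice is a direct sum of copies of $\Z_p$, $\Z_pH$ and $\Z_p[\zeta_p]$; see \cite[\S34B]{CR}. The first two give projective modules. Since $\Z_p[\zeta_p]^H=0$, the sequence
\[
0\longrightarrow\Z_p\longrightarrow\Z_pH\longrightarrow\Z_p[\zeta_p]\longrightarrow0
\]
remains exact under $\Hom_{\Z H}(E,-)$. Thus the global dimension is at most three.
\end{proof}

\section{Inserting a nilpotent matrix into a quiver}

In this section we place $\nu$ on a long cycle of high multiplicity. The multiplicity absorbs the negative entries of $\nu$, and also those in the equivalences of Lemma \ref{lem:cyclic}. We write $\one$ for a column of ones.

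Fix $n\geq2$, a finite set $V_0$ with trivial group action, a nonnegative integer matrix $B$ on $V_0$, and a nonnegative integer column $y$ and row $z$ on $V_0$. Let $W$ be a finite set, $P$ a square matrix on $W$, $\kappa$ a row on $W$, and $d$ an integer. We define a matrix
\[
M(W,P,\kappa,d)\quad\text{on}\quad V_0\sqcup W^0\sqcup\dots\sqcup W^{n-1},
\]
where the $W^i$ are copies of $W$. Its blocks are zero except for the following:
\[
\begin{array}{c|ccccc}
\text{rows}&V_0&V_0&W^0&W^i\ (i\leq n-2)&W^{n-1}\\
\text{columns}&V_0&W^0&V_0&W^{i+1}&W^0\\ \hline
\text{block}&B&y\kappa&d\one z&\text{identity}&P
\end{array}
\]

\begin{lem}\label{lem:cycle}
Let $Q$ have exponential growth, and let $\alpha\geq1$. For infinitely many $n$, the data $V_0,B,y,z$ can be chosen so that $M_Q\sim_1M({\rm pt},\alpha,\alpha,1)$, where $1$ denotes the trivial group.
\end{lem}

\begin{proof}
We identify a matrix $M$ with the quiver having $M(v,w)$ arrows from $v$ to $w$, and we read paths from left to right. By Williams' theorem \cite[Theorem 7.2.7]{LM}, matrices whose shifts of bi-infinite paths are conjugate are related by $\sim_1$. Sinks and sources cause no difficulty, since deleting one is an elementary equivalence.

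Let $a\neq b$ be first-return cycles at one vertex. Pass to the higher block quiver $Q'$ whose vertices are the paths of length $3|a|$, and let $u$ be the vertex $a^3$. Let $c$ be a concatenation of $j$ copies of $ab$ and $j$ copies of $b$, in any order. The path $a^3bca^3$ contains $a^3$ only at its two ends. We obtain $\binom{2j}{j}$ first-return cycles at $u$, all of length
\[
n=3|a|+|b|+j(|a|+2|b|).
\]
Take any $j$ with $\binom{2j}{j}\geq\alpha$, and call $\alpha$ of these cycles \emph{special}.

A \emph{route} in $Q'$ is either an arrow not starting at $u$, or a path from $u$ which is stopped at its first return to $u$ or after $n$ steps, whichever comes first. Every bi-infinite path is uniquely a concatenation of routes, and the decomposition is determined locally.

Form a new quiver from the vertices of $Q'$ and one further vertex $w$, as follows. For each non-special route, insert a chain of arrows with the same length and endpoints, and with new interior vertices. If the route starts at $u$, add an arrow from $w$ to the target of the first arrow of this chain. Finally, insert one chain of length $n$ from $u$ to $w$ and one from $w$ to $w$. In each of these two, replace the last arrow by $\alpha$ parallel arrows, labelled by the special routes.

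Bi-infinite paths in the new quiver correspond to concatenations of routes, with $w$ standing for $u$ exactly when the preceding route is special. This correspondence is a conjugacy. Let $V_0$ consist of the vertices outside the closed chain at $w$. The adjacency matrix then has the required form.
\end{proof}

\begin{lem}\label{lem:move}
Let $W,W'$ be finite $H$-sets for a group $H$, and let $d\geq0$. Let $R$ on $W\times W'$, $T$ on $W'\times W$ and the row $\kappa$ on $W'$ be nonnegative $H$-invariant integer matrices. If $T\one=b\one$, then
\[
M(W,RT,\kappa T,d)\sim_HM(W',TR,\kappa,bd).
\]
\end{lem}

\begin{proof}
If all blocks in one block column have the right factor $T$, we may remove it there and multiply the corresponding block row by $T$ on the left. This is an elementary equivalence.

Apply this to the column $W^0$, whose blocks are $y\kappa T$ and $RT$. Then $W^0$ is replaced by a copy of $W'$. The blocks entering it are $y\kappa$ and $R$, and those leaving it are $bd\one z$ and $T$. Now $T$ is the only block in the column $W^1$, so we can repeat the move there. We continue up to $W^{n-1}$, where the outgoing block $R$ becomes $TR$.
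\end{proof}

\begin{prop}\label{prop:family}
Let $Q$ have exponential growth. For infinitely many $n$, there are a nonnegative $G$-invariant matrix $M_n$ and a matrix $M_n^0\sim_1M_Q$, with trivial $G$-action, such that:
\begin{enumerate}
\item $M_n\sim_HM_Q$ for every proper subgroup $H$ of $G$;
\item there are $m\geq1$ and nonnegative $G$-invariant matrices $D$ and $C$ with
\[
M_nD=DM_n^0,\quad CM_n=M_n^0C,\quad DC=M_n^m,\quad CD=(M_n^0)^m;
\]
\item $Z(M_n)=1-\varepsilon t^n$.
\end{enumerate}
\end{prop}

\begin{proof}
For a set $V$ with a group action, let $\widehat V$ be its union with two fixed points. For a matrix $R$ on $V\times V'$, define a matrix on $\widehat V\times\widehat{V'}$ by
\[
\widehat R=\begin{pmatrix}I\\0\\-\one^{\rm t}\end{pmatrix}R\begin{pmatrix}I&-\one&0\end{pmatrix}.
\]
Its row sums and column sums are zero, and its block on $V\times V'$ is $R$. The construction preserves invariance and products. For a nonempty set $W$, let $u_W=|W|^{-1}\one^{\rm t}$ be the uniform probability row.

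Take $\nu$ from Lemma \ref{lem:nil}, indexed by the $G$-set $V$, and put $W=\widehat V$. For each subgroup $H$ of order $p$, Lemma \ref{lem:cyclic} gives $H$-invariant integer matrices with
\[
\nu_0=\nu,\qquad\nu_i=R_iT_i,\qquad\nu_{i+1}=T_iR_i\quad(0\leq i<r),
\]
where $\nu_r$ is empty. By repeating the empty matrix, we use the same $r\geq1$ for all $H$. Let $W_i$ be the index set of $\widehat{\nu_i}$. Append one more step, in which $W_{r+1}$ is a point and $\widehat{R_r}$, $\widehat{T_r}$ and $\widehat{\nu_{r+1}}$ denote zero matrices of the appropriate sizes.

Choose a positive integer $b$ divisible by all the numbers $|W_i|$, for all $H$. Take it so large that every quotient $b/|W_i|$ exceeds the absolute values of all entries of all the matrices $\widehat{R_j}$ and $\widehat{T_j}$. Put $\alpha=b^{r+1}$, and define
\begin{align*}
P_i&=\alpha\one u_{W_i}+\widehat{\nu_i},&\kappa_i&=b^{r+1-i}u_{W_i}&&(0\leq i\leq r+1),\\
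R_i^+&=b^r\one u_{W_{i+1}}+\widehat{R_i},&T_i^+&=b\one u_{W_i}+\widehat{T_i}&&(0\leq i\leq r).
\end{align*}
The matrices $R_i^+$, $T_i^+$ and $\kappa_i$ are nonnegative, integral and $H$-invariant. Since the matrices with hats have zero row and column sums,
\begin{equation}\label{eq:positive}
P_i=R_i^+T_i^+,\quad P_{i+1}=T_i^+R_i^+,\quad\kappa_i=\kappa_{i+1}T_i^+,\quad T_i^+\one=b\one.
\end{equation}
In particular $P_0$ is nonnegative. Both $P_0$ and $\kappa_0$ are $G$-invariant and independent of $H$.

Apply Lemma \ref{lem:cycle} to this $\alpha$. For each of the resulting integers $n$, put
\[
M_n^0=M({\rm pt},\alpha,\alpha,1),\qquad M_n=M(W,P_0,\kappa_0,1).
\]

For (1), we may assume that $H$ has order $p$. By \eqref{eq:positive} and Lemma \ref{lem:move},
\[
M_n\sim_HM(W_1,P_1,\kappa_1,b)\sim_H\cdots\sim_HM({\rm pt},\alpha,1,\alpha).
\]
The last matrix is related to $M_n^0$ by Lemma \ref{lem:move} with $R=1$, $T=\alpha$ and $\kappa=1$.

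For (2), let $D$ be the zero--one matrix of the map which fixes $V_0$ and collapses each $W^i$ to a point. We have $M_nD=DM_n^0$, because $P_0\one=\alpha\one$ and $\kappa_0\one=\alpha$. On integer columns, $D$ is injective with cokernel $(\Z^W/\Z\one)^n$. The matrix $M_n^n$ acts on each summand of this cokernel by $\widehat\nu$, which is nilpotent. So $M_n^m=DC$ for some $m$ and a unique integer matrix $C$. By uniqueness, $C$ is invariant. Its rows are rows of $M_n^m$, so it is nonnegative. The other two equations follow by multiplying by $D$ on the left and cancelling $D$.

For (3), the free orbits lie in the copies of $V\subseteq W$. By \eqref{eq:norm}, a constant matrix is sent to zero by $(-)^\chi$. So $P_0^\chi=\nu^\chi$. Thus $M_n^\chi$ is a cyclic block matrix with $n-1$ identity blocks and one block $\nu^\chi$, and
\[
Z(M_n)=\det(1-t^n\nu^\chi)=1-\varepsilon t^n.\qedhere
\]
\end{proof}

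\section{Proof of Main Theorem}

We begin with the classification, which is the first part of Main Theorem.

\begin{thm}\label{thm:A}
Let $k$ be perfect, and let $A=S\ltimes J$ and $A'=S'\ltimes J'$ with $S,S'$ semisimple. The following are equivalent:
\begin{enumerate}
\item $A$ and $A'$ are singularly equivalent;
\item $\Kac(A\mbox{-{\rm Inj}})$ and $\Kac(A'\mbox{-{\rm Inj}})$ are triangle equivalent;
\item $(S,J)$ and $(S',J')$ are strong shift equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
Under (1), Lemma \ref{lem:pres} gives two semisimple presentations of one category. So (3) holds by Proposition \ref{prop:chain} and Lemma \ref{lem:ss}. Proposition \ref{prop:suff} shows that (3) implies (2).

The compact objects of $\Kac(A\mbox{-Inj})$ form the idempotent completion of $\Dsg(A)$ \cite[Corollary 5.4]{Kra}, and $\Dsg(A)$ is already idempotent complete \cite[Corollary 2.4]{Ch}. Hence (2) implies (1).
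\end{proof}

The second part of Main Theorem will follow from a statement about arbitrary perfect fields.

\begin{thm}\label{thm:B}
Let $k$ be a perfect field with a Galois extension $K$ of group $G\simeq(\Z/p)^2$, where $p$ is an odd prime. Let $Q$ have exponential growth. There is an infinite family of $k$-algebras $A_n$ with radical square zero such that:
\begin{enumerate}
\item $A_n\otimes k'$ and $A_Q\otimes k'$ are singularly equivalent for every field extension $k'/k$ with $\Gal(Kk'/k')$ cyclic;
\item $\cV(A_n\otimes k')\simeq\cV(A_Q\otimes k')$ for every field extension $k'/k$, compatibly with extension of scalars;
\item the algebras $A_n$ and $A_Q$ are pairwise not singularly equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
Put $A_n=A(M_n)$, with $M_n$ as in Proposition \ref{prop:family}.

For (1), identify $H=\Gal(Kk'/k')$ with a proper subgroup of $G$. The algebra $A_n\otimes k'$ is the one attached to $M_n$, viewed as an $H$-invariant matrix. Since $M_n\sim_HM_Q$, Proposition \ref{prop:suff} applies over $k'$.

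For (2), consider the bimodules $J_D$ and $J_C$ given by Proposition \ref{prop:family}(2). After extension to $k'$, they induce maps between the monoids of modules over the semisimple parts of $A_n\otimes k'$ and $A(M_n^0)\otimes k'$. These maps commute with tensoring by the radicals, and their composites are the $m$-th powers of those operations. So they induce isomorphisms of the direct limits in Lemma \ref{lem:pres}. The same argument applies to each elementary equivalence between $M_n^0$ and $M_Q$. All these isomorphisms come from bimodules defined over $k$, and therefore commute with extension of scalars.

For (3), we have $Z(M_Q)=1$ and $Z(M_n)=1-\varepsilon t^n$. These polynomials are distinct, so Proposition \ref{prop:inv} applies.
\end{proof}

\begin{proof}[Proof of the second part of Main Theorem]
By Theorem \ref{thm:B}, it suffices to find a Galois extension of $k$ with group $(\Z/3)^2$ whose decomposition groups are all cyclic. The construction is standard.

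For a prime $\ell\equiv1\pmod3$, let $K_\ell$ be the cubic subfield of $\Q(\zeta_\ell)$. Choose such an $\ell$ which is unramified in $k$. By Chebotarev's theorem, there is a prime $\ell'\neq3,\ell$ which is unramified in $k$ and splits completely in $K_\ell(\zeta_3,\sqrt[3]{\ell})$. Then $\ell'\equiv1\pmod3$ and $\ell'$ splits in $K_\ell$. Moreover, $\ell$ is a cube modulo $\ell'$, so $\ell$ splits in $K_{\ell'}$.

Put $K_0=K_\ell K_{\ell'}$. Its Galois group over $\Q$ is $(\Z/3)^2$. The decomposition groups at $\ell$ and $\ell'$ have order three. All other places are unramified, so their decomposition groups are cyclic. Every subfield of $K_0$ other than $\Q$ is ramified at $\ell$ or $\ell'$, and hence $K_0\cap k=\Q$. Thus $K=K_0k$ has group $(\Z/3)^2$ over $k$, and its decomposition groups are subgroups of those of $K_0/\Q$.
\end{proof}

For $k=\Q$ one may take $\ell=7$ and $\ell'=181$, since $181\equiv-1\pmod7$ and $7^6\equiv-1\pmod{181}$.

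We close by recording that over a finite field Theorem \ref{thm:A} becomes purely combinatorial. Every algebra with radical square zero is then Morita equivalent to some $A(M)$.

\begin{prop}
Let $k$ be a finite field. Then $A(M)$ and $A(M')$ are singularly equivalent if and only if $M\sim_\Gamma M'$, where $\Gamma$ is the Galois group of a sufficiently large finite extension of $k$.
\end{prop}

\begin{proof}
Every semisimple $k$-algebra is Morita equivalent to a product of finite fields, that is, to an algebra $S_V$. Morita equivalences transport bimodules and their tensor products. So a strong shift equivalence of bimodules can be taken to pass through algebras $S_V$ only. It is then the same thing as a chain of elementary equivalences of nonnegative invariant matrices. Now apply Theorem \ref{thm:A}.
\end{proof}

\end{document}
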